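# A short proof of non-unique ergodicity for stochastic power-law fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkemeier proved that the stochastic power-law system on $\mathbb T^d$, $d\ge3$, has infinitely many ergodic Leray–Hopf solutions when the power index lies in $(1,\frac{2d}{d+2})$. We give a short, self-contained proof. We construct a deterministic solution map that has finite memory and commutes with the unit time shift, and we apply it to a stationary Ornstein–Uhlenbeck process. No inductive moment bounds, energy profile or compactness argument is needed. The proof gives a continuum of ergodic solutions with distinct laws, the same noise and the same initial value.

## 1. Introduction

### Setting

Let $d\ge3$ and $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. We consider
$$du+\operatorname{div}F(u)\,dt+\nabla P\,dt=dB,\qquad \operatorname{div}u=0,$$
where
$$F(u)=u\otimes u-\mathcal A(Du),\qquad \mathcal A(Q)=(\nu_0+\nu_1|Q|)^{p-2}Q .$$
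Here $Du$ is the symmetric gradient, $\nu_0\ge0$ and $\nu_1>0$. The index $p$ is called $\iota$ in [1].

Let $H^a$ be the Sobolev space of mean-zero, divergence-free fields, with norm $\|(-\Delta)^{a/2}u\|_{L^2}$, and let $W^{a,p}$ be the Bessel potential space. The noise $B$ is a Wiener process in $H^0$. Its covariance $G\neq0$ satisfies $\operatorname{tr}((I-\Delta)^{2\sigma}G)<\infty$ for some $\sigma>0$. We may assume $\sigma\le1$.

A *solution* is an adapted process $u$, on a stochastic basis carrying $B$, with paths in $C([0,\infty);H^0\cap W^{1,p})$, such that almost surely
$$\langle u(t)-u(0)-B_t,\varphi\rangle=\int_0^t\langle F(u),\nabla\varphi\rangle\,d\tau \tag{1.1}$$
for all $t\ge0$ and all smooth divergence-free $\varphi$. As in [1], it is a *Leray–Hopf solution* if
$$\mathscr E(t)=\mathbf E\|u(t)\|_{L^2}^2+2\,\mathbf E\int_0^t\!\!\int_{\mathbb T^d}\mathcal A(Du):Du-t\operatorname{tr}G$$
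satisfies $\mathscr E(t)\le\mathscr E(0)<\infty$ for all $t\ge0$. It is *ergodic* if the law of $(u,B)$ on $C([0,\infty);H^0\cap W^{1,p})\times C([0,\infty);H^0)$ is invariant under the shifts
$$T_t(u,B)=\big(u(\cdot+t),\,B_{\cdot+t}-B_t\big),\qquad t\ge0,$$
and gives every shift-invariant Borel set measure $0$ or $1$.

**Theorem 1.** *Let $1<p<\frac{2d}{d+2}$. There are $\gamma=\gamma(d,p,\sigma)>0$, a stochastic basis with a $G$-Wiener process $B$, an $\mathcal F_0$-measurable initial value $u_0$, and ergodic Leray–Hopf solutions $u^q$, $0<q<1$, such that:*

1. *$u^q(0)=u_0$ for every $q$;*
2. *the laws of the processes $u^q$ are pairwise distinct;*
3. *$u^q\in C^\gamma_{\rm loc}([0,\infty);H^\gamma\cap W^{1+\gamma,p})$ almost surely.*

The third assertion then holds for every smaller $\gamma$. The space in it is contained in $C([0,\infty);H^\gamma)\cap C^\gamma_{\rm loc}([0,\infty);L^2\cap W^{1+\gamma,p})$. So Theorem 1 contains the main result of Berkemeier [1, Theorem 1.7].

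The conditions $G\ne0$ and $\nu_1>0$ are implicit in [1]. If $G=0$, the only stationary Leray–Hopf solution is $0$. If $\nu_1=0$, the fluid is Newtonian and the growth estimate of [1, Lemma 2.4] fails. Integrability in time is understood locally, as it must be for stationary processes. Finally, the initial value has to be random. A stationary solution with a deterministic initial value is constant in time, and then (1.1) forces $G=0$.

### Previous work

Breit [2] constructed martingale solutions for $p>\frac{2d+2}{d+2}$. Burczak, Modena and Székelyhidi [5] proved non-uniqueness of deterministic Leray–Hopf solutions for $p<\frac{2d}{d+2}$. H. Lü and X. Zhu [10] obtained non-unique stochastic solutions for $p<\frac{3d+2}{d+2}$, without the energy inequality. Hofmanová, R. Zhu and X. Zhu [9] proved non-unique ergodicity for the Navier–Stokes and Euler equations.

Berkemeier [1] combined and extended these methods. To my knowledge hers is the only previous proof of her theorem. It propagates six inductive bounds, three of them for moments of every order, through a stress with seven parts. It also prescribes an auxiliary energy functional. Ergodic solutions are then extracted by Krylov–Bogoliubov averaging and the theorems of Prokhorov, Skorokhod and Krein–Milman.

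### What is new

The main contribution is the proof, which makes three simplifications.

* **There is no inductive hypothesis on the stress.** We recompute the stress from the velocity and truncate it before correcting it. Every increment then obeys bounds that do not depend on the noise, and the new stress is estimated directly, path by path. Neither the velocity nor the noise is mollified. No expectation appears in the iteration.
* **No energy is prescribed.** For a stationary solution, the energy inequality says only that the mean dissipation is at most $\frac12\operatorname{tr}G$. This follows from smallness in $W^{1,p}$.
* **No limit of laws is taken.** The solution is a shift-equivariant function of an ergodic input, so it inherits ergodicity.

The conclusion is also stronger. The ergodic solutions in [1] are distinguished by their mean kinetic energies, so they do not share an initial value. Ours do. The intermediate result [1, Theorem 3.1], on non-stationary solutions with prescribed auxiliary energy, is neither used nor reproved.

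Several ingredients are known ideas, and we prove what we need of them. The cancellation of a stress by oscillations goes back to Nash [13] and De Lellis–Székelyhidi [8]. Section 3 is a one-parameter version of the temporal corrector and intermittent jets of [3, 4, 5], written with a stream function as in [6]. The oscillation estimate (2.3) is in the spirit of [12]. Subtracting a linear solution is the device of [7]. A cut-off of the noise, rather than of the stress, was combined with moment bounds in [11]. Using locality in time to obtain a common initial value is familiar from [5].

Only textbook results are quoted: the Calderón–Zygmund, Sobolev, Poincaré and interpolation inequalities, Kolmogorov's continuity criterion, and basic ergodic theory.

## 2. Three elementary estimates

We write $\|\cdot\|_\ell$ for the $L^\ell(\mathbb T^d)$ norm at a fixed time, and $\ell'$ for the conjugate exponent. Unless stated otherwise, constants in $\lesssim$ depend only on $d,p,\nu_0,\nu_1$ and the exponents involved.

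The hypothesis on $p$ says that $d/p-d/2>1$. Fix an even integer $m\ge2$ and exponents $r,s\in(1,2)$ with
$$m\Big(\frac dp-\frac d2-1\Big)\ge4,\qquad r=\frac{2d}{d+1},\qquad s'=2md+4. \tag{2.1}$$
Errors are measured in the norm $\|\cdot\|_-$ of $W^{-1,s}$, the dual of $W^{1,s'}$.

**Inverse divergence.** Let $\mathbb P$ be the orthogonal projection onto $H^0$, and let $\mathcal R=2D\Delta^{-1}$. If $f$ is mean-zero and divergence-free, then $\mathcal Rf$ is symmetric and $\operatorname{div}\mathcal Rf=f$. By the Calderón–Zygmund inequality, $\mathbb P$ is bounded on $W^{j,\ell}$ for $j\in\mathbb Z$ and $1<\ell<\infty$, and
$$\|\mathcal Rf\|_s\lesssim\|f\|_-,\qquad \|\mathbb P\operatorname{div}S\|_-\lesssim\|S\|_s. \tag{2.2}$$

**Oscillation.** Let $\lambda\in\mathbb N$. If $g$ has mean zero and period $2\pi/\lambda$ in each variable, then
$$\Big|\int_{\mathbb T^d} ga\Big|\lesssim\|ga\|_-\lesssim\lambda^{-1}\|g\|_s\|a\|_{C^1}. \tag{2.3}$$
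For the first inequality, test against $1$. For the second, test against $\varphi$ and subtract from $a\varphi$ its mean on each period cell. The Hölder and Poincaré inequalities give $|\int ga\varphi|\lesssim\lambda^{-1}\|g\|_s\|\nabla(a\varphi)\|_{s'}$.

**The nonlinearity.** We have $|\mathcal A(Q)|\lesssim|Q|^{p-1}$ and $|\nabla\mathcal A(Q)|\lesssim|Q|^{p-2}$. Using the first bound when $|Q|\le2|Q'|$ and the second otherwise, we get
$$|\mathcal A(Q+Q')-\mathcal A(Q)|\lesssim|Q'|^{p-1}.$$
In particular, $F:H^0\cap W^{1,p}\to L^1$ is continuous. Moreover $H^1\subset L^{2d/(d-2)}$, $\frac{d-2}{2d}+\frac1r\le\frac1s$ and $s<p'$. So Hölder's inequality gives
$$\|F(u+w)-F(u)-w\otimes w\|_s\lesssim\|u\|_{H^1}\|w\|_r+\|Dw\|_p^{p-1}, \tag{2.4}$$
$$\|F(u+w)-F(u)\|_s\lesssim\big(\|u\|_{H^1}+\|w\|_{H^1}\big)\|w\|_{H^1}+\|w\|_{H^1}^{p-1}. \tag{2.5}$$

## 3. One perturbation

Put $[w]=\sup_{t\in\mathbb R}\sum_{j=0}^2\|\partial_t^jw(t)\|_{H^2}$.

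**Lemma 2.** *There is $b=b(d,p)\ge1$ with the following property. Let $\Lambda\in\mathbb N$, and let $S$ be a smooth symmetric matrix field with $\|S\|_{C^5(\mathbb R\times\mathbb T^d)}\le\Lambda$. Then there is a smooth, mean-zero, divergence-free field $w=\mathcal W_\Lambda(S)$ such that, at every time $t$,*
$$\|\partial_tw+\mathbb P\operatorname{div}(w\otimes w+S)\|_-\lesssim\Lambda^{-1}, \tag{3.1}$$
$$\|w\|_{W^{1,p}}+\|w\|_r\lesssim\Lambda^{-1},\qquad \|w(t)\|_2^2\lesssim\|S(t)\|_1+\Lambda^{-1},\qquad [w]\lesssim\Lambda^b. \tag{3.2}$$
*The field $w(t)$ depends only on $S(t)$ and on $t$ modulo $1$. The map $\mathcal W_\Lambda$ is continuous in the $C^\infty_{\rm loc}$ topology.*

**Proof.** Set
$$M=\Lambda^{10},\qquad\lambda=\Lambda^{42},\qquad A=\lambda^{md/2+1},\qquad\mu=2\pi\lambda A .$$
Then $M^2\lambda^{-1/2}=\Lambda^{-1}$, and (2.1) gives
$$A^{2-2/s}=\lambda^{1/2},\qquad A^{1-2/r}\le\lambda^{-1},\qquad\lambda^{m+3}A^{1-2/p}\le\lambda^{-1}. \tag{3.3}$$

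*Amplitudes.* Let $K\subset\mathbb Z^d$ consist of the vectors $e_i$ and $e_i\pm e_j$, $i<j$. For a symmetric matrix $Q$, put $c_{e_i}(Q)=Q_{ii}$ and $c_{e_i\pm e_j}(Q)=\pm Q_{ij}/2$. Then
$$\sum_{k\in K}c_k(Q)\,k\otimes k=Q,\qquad\sum_{k\in K}k\otimes k=(2d-1)I .$$
Define $\rho=2(\Lambda^{-2}+|S|^2)^{1/2}$ and $a_k=(\rho-c_k(S))^{1/2}$. Then
$$S+\sum_ka_k^2\,k\otimes k=(2d-1)\rho I,\qquad a_k^2\lesssim|S|+\Lambda^{-1},\qquad\|a_k\|_{C^5}+\|a_k^2\|_{C^5}\lesssim M. \tag{3.4}$$
For the last bound, write $a_k=\Lambda^{-1/2}\Gamma_k(\Lambda S)$, where $\Gamma_k(Q)^2=2(1+|Q|^2)^{1/2}-c_k(Q)\ge1$. All derivatives of positive order of $\Gamma_k^2$, and hence of $\Gamma_k$, are bounded. The bound follows from the chain rule and $\|\Lambda S\|_{C^5}\le\Lambda^2$.

*Jets.* Choose points $x_k\in\mathbb T^d$ such that $x_k+\tau k\ne x_{k'}+\tau k'$ for all $\tau\in\mathbb R$ and $k\ne k'$. This is possible because each new point has to avoid only finitely many closed geodesics. By periodicity in $\tau$, these moving points stay at distance at least $2\varrho$ from each other, for some $\varrho\in(0,1)$. Fix a radial $\psi\in C_c^\infty(\{|x|<\varrho\})$ with $\int(\partial_{x_1}\psi)^2=(2\pi)^d$. These choices depend only on $d$.

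For each $k$, choose a unit vector $k^\perp$ orthogonal to $k$. Write $\partial_k=k\cdot\nabla$ and $\partial_{k^\perp}=k^\perp\cdot\nabla$. Let $L_k$ be the linear map that multiplies $k^\perp$ by $\lambda^{m+2}$ and the orthogonal complement of $k^\perp$ by $\lambda^m$. Thus $\det L_k=A^2$. Put
$$\Psi_k(t,x)=\lambda^{-m-3}A\sum_{j\in2\pi\mathbb Z^d}\psi\Big(L_k\big(\lambda(x-\mu tk)-x_k-j\big)\Big),$$
$$\phi_k=\partial_{k^\perp}\Psi_k,\qquad g_k=\phi_k^2-1 .$$

These functions have period $1$ in $t$ and period $2\pi/\lambda$ in each space variable. They are annihilated by $\partial_t+\mu\partial_k$. On the support of $\Psi_k$, the point $\lambda x$ is at distance less than $\varrho$ from $x_k+\lambda\mu tk$. Hence the $\Psi_k$ have disjoint supports.

The derivative $\partial_{k^\perp}$ produces a factor $\lambda^{m+3}$, whereas $\partial_k$ produces only $\lambda^{m+1}$. A change of variables therefore shows that $g_k$ has mean zero and that
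$$\|\phi_k\|_\ell\lesssim A^{1-2/\ell},\qquad\|\Psi_k\|_\ell+\|\partial_k\Psi_k\|_\ell\lesssim\lambda^{-2}A^{1-2/\ell},\qquad\|g_k\|_\ell\lesssim A^{2-2/\ell}. \tag{3.5}$$
In these bounds, each further space derivative costs at most $\lambda^{m+3}$, and each time derivative at most $\mu\lambda^{m+3}$.

*The perturbation.* Let $w=w^{(1)}+w^{(2)}$, where
$$w^{(1)}=\sum_k\big(k\,\partial_{k^\perp}-k^\perp\partial_k\big)(a_k\Psi_k),\qquad w^{(2)}=\mu^{-1}\,\mathbb P\sum_ka_k^2g_k\,k .$$
Both fields are smooth, mean-zero and divergence-free. The last two assertions of the lemma are clear from the formulas.

The principal part of $w$ is $w^{(0)}=\sum_ka_k\phi_k\,k$. Every other term of $w^{(1)}$ contains $\Psi_k$ or $\partial_k\Psi_k$. So for $1<\ell<\infty$, (3.4) and (3.5) give
$$\|w^{(0)}\|_\ell+\lambda\|w-w^{(0)}\|_\ell+\lambda^{-m-3}\|\nabla w\|_\ell\lesssim MA^{1-2/\ell}. \tag{3.6}$$

*Proof of (3.2).* The first bound follows from (3.6) and (3.3). For the second, (3.6) gives $\|w-w^{(0)}\|_2\lesssim M\lambda^{-1}$. Also $\|g_k\|_s\lesssim\lambda^{1/2}$, so (2.3) and (3.4) give
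$$\|w^{(0)}\|_2^2=\sum_k|k|^2\int a_k^2(1+g_k)\lesssim\|S(t)\|_1+\Lambda^{-1}+M\lambda^{-1/2}.$$
Finally, $[w]$ involves at most five derivatives of $a_k\Psi_k$ and $a_k^2g_k$. Hence $[w]\lesssim MA(\mu\lambda^{m+3})^5$, which is a constant times a fixed power of $\Lambda$.

*Proof of (3.1).* The field in (3.1) is the sum of three terms. The first is $\partial_tw^{(1)}$. Since $\partial_t\Psi_k=-\mu\partial_k\Psi_k$,
$$\|\partial_tw^{(1)}\|_-\lesssim\sum_k\|\partial_t(a_k\Psi_k)\|_s\lesssim M\mu\lambda^{-2}A^{1-2/s}\lesssim M\lambda^{-1}A^{2-2/s}.$$

The second is $\mathbb P\operatorname{div}(w\otimes w-w^{(0)}\otimes w^{(0)})$. By (2.2) and (3.6), its norm is at most a constant times
$$\|w-w^{(0)}\|_{2s}\big(\|w\|_{2s}+\|w^{(0)}\|_{2s}\big)\lesssim M^2\lambda^{-1}A^{2-2/s}.$$

For the third, the disjoint supports and (3.4) give
$$w^{(0)}\otimes w^{(0)}+S=(2d-1)\rho I+\sum_ka_k^2g_k\,k\otimes k .$$
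Now $\mathbb P$ annihilates gradients, and $\mu^{-1}\partial_t+\partial_k$ annihilates $g_k$. Therefore
$$\begin{aligned}\partial_tw^{(2)}+\mathbb P\operatorname{div}(w^{(0)}\otimes w^{(0)}+S)&=\mathbb P\sum_kk\,(\mu^{-1}\partial_t+\partial_k)(a_k^2g_k)\\&=\mathbb P\sum_kk\,g_k\,(\mu^{-1}\partial_t+\partial_k)a_k^2 .\end{aligned}$$
By (2.3), this has norm $\lesssim M\lambda^{-1}A^{2-2/s}$.

By (3.3), all three terms are $\lesssim M^2\lambda^{-1/2}=\Lambda^{-1}$. ∎

## 4. A deterministic solution map

Fix $\beta\in(0,1)$. Let
$$\mathcal X=C^\beta_{\rm loc}(\mathbb R;H^{1+\beta}\times H^{-1+\beta}),\qquad Y^\gamma=H^\gamma\cap W^{1+\gamma,p}.$$
Measurability on path spaces refers to the Borel sets for locally uniform convergence.

**Proposition 3.** *There is $\gamma=\gamma(d,p,\beta)\in(0,\beta]$ such that for every $\varepsilon>0$ there is a measurable map $\Phi:\mathcal X\to C(\mathbb R;Y^0)$ with the following properties. For $X=(y,f)\in\mathcal X$, $v=\Phi(X)$ and $t\in\mathbb R$:*

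* **(a)** *$\partial_tv+\mathbb P\operatorname{div}F(y+v)=f$ in distributions;*
* **(b)** *$\|Dv(t)\|_p\le\varepsilon$ and $\|v\|_{C^\gamma([t-1,t];Y^\gamma)}\le C_\varepsilon\big(1+\|X\|_{C^\beta([t-3,t])}\big)^2$;*
* **(c)** *$v(t)$ depends only on the restriction of $X$ to $[t-\frac12,t]$;*
* **(d)** *$\Phi(X(\cdot+1))=v(\cdot+1)$.*

**Proof.** Put $\alpha=\beta(p-1)$ and $b_1=(d+7)b$, and fix an integer $c\ge8b_1/\alpha$. For a large integer $N_0\ge4$, set
$$N_{n+1}=N_n^c,\qquad\Lambda_n=N_n^{d+7}.$$
Let $\eta\ge0$ be a smooth kernel of integral $1$, compactly supported in $\{0<t<1,\ |x|<1\}$. Put $\eta_n(t,x)=N_n^{d+1}\eta(N_nt,N_nx)$.

Starting from $v_0=0$, define
$$R_n=\mathcal R\big(\partial_tv_n+\mathbb P\operatorname{div}F(y+v_n)-f\big),\qquad\bar R_n(t)=\frac{R_n(t)}{1+\|R_n(t)\|_s/N_n},$$
$$S_n=\eta_n*\bar R_n,\qquad w_n=\mathcal W_{\Lambda_n}(S_n),\qquad v_{n+1}=v_n+w_n .$$
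By (2.2) and (2.5), $R_n\in C(\mathbb R;L^s)$.

*Step 1: bounds that do not depend on $X$.* Since $\|\bar R_n(t)\|_s\le N_n$, we have $\|S_n\|_{C^5}\lesssim N_n^{d+6}$. So if $N_0$ is large, Lemma 2 applies for every $n$ and every $X$. It gives
$$\|w_n\|_{W^{1,p}}+\|w_n\|_r\lesssim N_n^{-1},\qquad[w_n]\lesssim N_n^{b_1},\qquad[v_n]\lesssim\sum_{j<n}N_j^{b_1}\lesssim N_n^{\alpha/8}. \tag{4.1}$$
The constants do not depend on $N_0$, and $\sum_nN_n^{-1}\le2/N_0\le\frac12$. Fix $N_0$ so large that $\sum_n\|Dw_n(t)\|_p\le\varepsilon$ for all $t$ and $X$. From now on constants may depend on $N_0$.

*Step 2: the stress tends to zero.* Fix $t$, and put
$$Z=1+\|X\|_{C^\beta([t-1,t])},\qquad Z_n=ZN_n^{\alpha/8},\qquad y_n=y+v_n .$$
By (4.1), the pair $(y_n,\partial_tv_n-f)$ has norm $\lesssim Z_n$ in $C^\beta([t-1,t];H^{1+\beta}\times H^{-1+\beta})$. Hence translating it by $(\tau,x')\in\operatorname{supp}\eta_n$ changes its value at time $t$ by $\lesssim Z_nN_n^{-\beta}$ in $H^1\times H^{-1}$.

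The formula for $R_n$ commutes with translations, and $H^{-1}\subset W^{-1,s}$. So (2.2) and (2.5) give
$$\sup_{[t-1,t]}\|R_n\|_s\lesssim Z_n^2,\qquad\|R_n(t)-R_n(t-\tau,\cdot-x')\|_s\lesssim Z_n^2N_n^{-\alpha}. \tag{4.2}$$
We also have $\|R_n-\bar R_n\|_s\le\|R_n\|_s^2/N_n$. Writing
$$R_n-S_n=(R_n-\eta_n*R_n)+\eta_n*(R_n-\bar R_n),$$
we obtain
$$\|R_n(t)-S_n(t)\|_s\lesssim Z_n^2N_n^{-\alpha}+Z_n^4N_n^{-1}\lesssim Z^4N_n^{-\alpha/2}. \tag{4.3}$$

Since $\mathbb P\operatorname{div}R_n=\partial_tv_n+\mathbb P\operatorname{div}F(y_n)-f$, the next stress is
$$\begin{aligned}R_{n+1}={}&\mathcal R\big(\partial_tw_n+\mathbb P\operatorname{div}(w_n\otimes w_n+S_n)\big)+\mathcal R\mathbb P\operatorname{div}(R_n-S_n)\\&+\mathcal R\mathbb P\operatorname{div}\big(F(y_n+w_n)-F(y_n)-w_n\otimes w_n\big).\end{aligned}$$
We estimate the first term by (3.1), the second by (4.3), and the third by (2.4) and (4.1). This gives
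$$\|R_{n+1}(t)\|_s\lesssim N_n^{-1}+Z^4N_n^{-\alpha/2}+Z_nN_n^{-1}+N_n^{1-p}\lesssim Z^4N_n^{-\alpha/2}.$$
Put $\delta=\alpha/(4c)$. Using (4.2) for $n=0$, we conclude that
$$\|R_n(t)\|_s\lesssim\big(1+\|X\|_{C^\beta([t-1,t])}\big)^4N_n^{-2\delta}\qquad\text{for all }n\ge0,\ t\in\mathbb R. \tag{4.4}$$

*Step 3: convergence.* Let $J=[t-1,t]$ and $Z_*=1+\|X\|_{C^\beta([t-3,t])}$. On $J$ we have $\|S_n\|_1\lesssim\sup_{[t-2,t]}\|R_n\|_s$. So (3.2), (4.1) and (4.4) give
$$\|w_n\|_{C(J;Y^0)}\lesssim Z_*^2N_n^{-\delta}.$$
We now interpolate in space and then in time:
$$\|w\|_{Y^\gamma}\lesssim\|w\|_{Y^0}^{1-\gamma}\|w\|_{H^2}^\gamma,\qquad\|w\|_{C^\gamma(J;Y^\gamma)}\lesssim\|w\|_{C(J;Y^\gamma)}^{1-\gamma}[w]^\gamma .$$
With $\vartheta=(1-\gamma)^2$, this yields
$$\|w_n\|_{C^\gamma(J;Y^\gamma)}\lesssim Z_*^2\,N_n^{-\delta\vartheta+b_1(1-\vartheta)}.$$
Choose $\gamma\in(0,\beta]$ so small that the exponent is negative. This choice depends only on $d,p,\beta$.

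Then $v=\Phi(X):=\sum_nw_n$ converges in $C^\gamma_{\rm loc}(\mathbb R;Y^\gamma)$ and satisfies (b). Locally uniformly in time, $F(y+v_n)\to F(y+v)$ in $L^1$ and $R_n\to0$ in $L^s$. This proves (a).

*Step 4: structure of the map.* The value $v_{n+1}(t)$ is determined by $X$ and $v_n$ on $[t-N_n^{-1},t]$. Since $\sum_nN_n^{-1}\le\frac12$, this gives (c). Every operation in the recursion commutes with the unit time shift, which gives (d).

Suppose that a sequence of inputs converges locally uniformly in $\mathcal X$. By induction on $n$, the corresponding $R_n$ converge locally uniformly in $L^s$, and $S_n$ and $w_n$ converge in $C^\infty_{\rm loc}$. Thus $\Phi$ is a pointwise limit of continuous maps, so it is measurable. ∎

## 5. Proof of Theorem 1

Define $\varepsilon>0$ by
$$2\nu_1^{p-2}(7\varepsilon)^p=\operatorname{tr}G .$$
Let $\beta=\sigma/3$, and take $\gamma$ and $\Phi$ from Proposition 3. We use the following independent random objects:

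* a two-sided $G$-Wiener process $\bar B$;
* a fair sign $\xi_0\in\{\pm1\}$;
* variables $\theta$ and $U_j$, $j\in\mathbb Z$, each uniform on $[0,1)$.

**Step 1: a small Ornstein–Uhlenbeck process.** For $\kappa>0$, let $z$ be the stationary solution of $dz=\kappa\Delta z\,dt+d\bar B$. Let $(\varphi_i)$ be an orthonormal basis of $H^0$ with $-\Delta\varphi_i=\lambda_i\varphi_i$, $\lambda_i\ge1$, and put $G_i=\langle G\varphi_i,\varphi_i\rangle$. Then
$$\langle z(t),\varphi_i\rangle=\kappa\lambda_i\int_{-\infty}^te^{-\kappa\lambda_i(t-\tau)}\langle\bar B_t-\bar B_\tau,\varphi_i\rangle\,d\tau. \tag{5.1}$$
This coordinate has variance $G_i/(2\kappa\lambda_i)$ and correlation $e^{-\kappa\lambda_i|t-t'|}$. Using $1-e^{-x}\le x^\sigma$, we get
$$\mathbf E\|z(t)\|_{H^1}^2=\frac{\operatorname{tr}G}{2\kappa},\qquad\mathbf E\|z(t)-z(t')\|_{H^{1+\sigma}}^2\le\kappa^{\sigma-1}|t-t'|^\sigma\sum_i\lambda_i^{2\sigma}G_i ,$$
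and $\mathbf E\|z(t)\|^2_{H^{1+\sigma}}<\infty$.

By Gaussianity and Kolmogorov's criterion, $z\in C^\beta_{\rm loc}(\mathbb R;H^{1+\beta})$ almost surely, and its norm on each bounded interval has moments of all orders. Since $p<2$, we can fix $\kappa$ so large that $\mathbf E\|Dz(t)\|_p^p\le\varepsilon^p$.

**Step 2: the solutions.** Given $q\in(0,1)$, extend $\xi_0$ to a sequence $(\xi_j)_{j\in\mathbb Z}$ by requiring $\xi_{j+1}=-\xi_j$ if $U_j<q$, and $\xi_{j+1}=\xi_j$ otherwise. This is a stationary irreducible Markov chain.

Fix a smooth, mean-zero, divergence-free field $h_0(t,x)$ that is supported in $0<t<\frac12$ and satisfies $\int\|Dh_0(t)\|_p^p\,dt=(5\varepsilon)^p$. Put
$$h(t)=\sum_{j\in\mathbb Z}\xi_j\,h_0(t-j),\qquad X=(z+h,\,-\kappa\Delta z-\partial_th),\qquad\bar u=z+h+\Phi(X),$$
and
$$u(t)=u^q(t)=\bar u(t+\theta),\qquad B_t=\bar B_{t+\theta}-\bar B_\theta .$$
By (a) and the equation for $z$, we have $d\bar u+\mathbb P\operatorname{div}F(\bar u)\,dt=d\bar B$ pathwise. So $(u,B)$ satisfies (1.1). By (b) and Step 1, $u\in C^\gamma_{\rm loc}([0,\infty);Y^\gamma)$ almost surely, and $\mathbf E\|u(0)\|_2^2<\infty$.

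Conditioning on $\theta$ shows that $(B_t)_{t\in\mathbb R}$ is a two-sided $G$-Wiener process independent of $(\theta,\xi_0,(U_j))$. Let $(\mathcal F_t)_{t\ge0}$ be the usual augmentation of the filtration generated by these variables and by $(B_\tau)_{\tau\le t}$. Then $B$ is an $(\mathcal F_t)$-Wiener process, and this stochastic basis does not depend on $q$. By (5.1), the stopped path $X(\cdot\wedge(t+\theta))$ is $\mathcal F_t$-measurable. By (c), so is $u(t)$. Hence $u$ is a solution.

**Step 3: the initial value.** On $[j-\frac12,j+1)$ we have $h=\xi_jh_0(\cdot-j)$. So by (c), for each integer $j\ge0$,
$$u(j)\text{ is a function of }(\bar B,\theta,\xi_j),\text{ and this function does not depend on }q. \tag{5.2}$$
In particular, $u_0:=u^q(0)$ is the same for all $q$.

**Step 4: ergodicity.** Consider the stationary sequence
$$\zeta_j=\big(\xi_j,\,(\bar B_{j+\tau}-\bar B_j)_{0\le\tau\le1}\big),\qquad j\in\mathbb Z .$$
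Its first component is ergodic. Its second component is independent of the first and is i.i.d., hence mixing. The product of an ergodic system and a mixing system is ergodic, so $(\zeta_j)$ is ergodic.

By (5.1) and (d), the pair $(\bar u,\bar B)$ is a measurable function of $(\zeta_j)$, and shifting the sequence by one replaces the pair by $T_1(\bar u,\bar B)$. So the law $\bar\pi$ of $(\bar u,\bar B)|_{[0,\infty)}$ is invariant and ergodic under $T_1$. The law of $(u,B)=T_\theta(\bar u,\bar B)$ is
$$\pi_q=\int_0^1(T_\tau)_*\bar\pi\,d\tau .$$
The integrand has period $1$ in $\tau$, so $\pi_q$ is invariant under every $T_t$.

Let $E$ be a Borel set. Birkhoff's theorem for $T_1$, applied to the function $\int_0^1\mathbf 1_E\circ T_\tau\,d\tau$, gives
$$\frac1n\int_0^n\mathbf 1_E\big(T_\tau(\bar u,\bar B)\big)\,d\tau\to\pi_q(E)\qquad\text{almost surely.}$$
The same limit holds for $(u,B)$, which is a shift of $(\bar u,\bar B)$ by $\theta<1$. If $E$ is shift invariant, the averages for $(u,B)$ equal $\mathbf 1_E(u,B)$. Hence $\pi_q(E)\in\{0,1\}$.

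**Step 5: the energy inequality.** For a random field $V$, write $|V|_*=(\mathbf E\|DV\|_p^p)^{1/p}$. The process $z$ is stationary and independent of $\theta$ and the signs. So the choice of $\kappa$, property (b) and the choice of $h_0$ give
$$|u(t)-h(t+\theta)|_*\le2\varepsilon,\qquad|h_0(\theta)|_*=5\varepsilon. \tag{5.3}$$
Both statements remain true when the expectation is conditioned on the signs.

Since $h(\theta)=\xi_0h_0(\theta)$, we get $|u(0)|_*\le7\varepsilon$. We also have $\mathcal A(Q):Q\le\nu_1^{p-2}|Q|^p$. By stationarity,
$$\mathscr E(t)-\mathscr E(0)=t\Big(2\,\mathbf E\int_{\mathbb T^d}\mathcal A(Du(0)):Du(0)-\operatorname{tr}G\Big)\le t\big(2\nu_1^{p-2}(7\varepsilon)^p-\operatorname{tr}G\big)=0 .$$
Thus $u$ is a Leray–Hopf solution.

**Step 6: the laws are distinct.** Let $m_+$ and $m_-$ be the conditional expectations of $\|Du(1)-Du(0)\|_p^p$ given $\xi_1=\xi_0$ and given $\xi_1=-\xi_0$, respectively. They are finite by (5.3), and they do not depend on $q$ by (5.2). Since $h(1+\theta)-h(\theta)=(\xi_1-\xi_0)h_0(\theta)$, the conditional form of (5.3) gives
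$$m_+^{1/p}\le4\varepsilon,\qquad m_-^{1/p}\ge10\varepsilon-4\varepsilon=6\varepsilon .$$
Therefore
$$\mathbf E\|Du^q(1)-Du^q(0)\|_p^p=(1-q)\,m_++q\,m_-$$
is strictly increasing in $q$. So the laws of the $u^q$ are pairwise distinct. This completes the proof of Theorem 1. ∎
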